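\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Jc}{\mathcal{J}}

\title{Sharp asymptotics for both tails of the largest component\\ of the Erd\H{o}s-R\'enyi graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_1$ be the size of the largest component of $G(n,p)$. Roberts, building on work of Pittel, found the upper tail asymptotics of $L_1$ at sizes $n^{2/3}\ll k\ll n^{3/4}$, for $|np-1|\ll n^{-1/4}$. We give one formula for the asymptotics of $\P(L_1\ge k)$ which holds whenever $k$ and $p^2k^3$ tend to infinity, with no other condition on $n$, $k$ or $p$. We also obtain exact asymptotics in the lower tail, where the giant breaks into several pieces of nearly equal size, including the windows in which the number of pieces changes.

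\vspace{2mm}
\emph{MSC class:} 60C05, 05C80, 60F10.
\end{abstract}

\section{Introduction}

The Erd\H{o}s-R\'enyi graph $G(n,p)$ has $n$ vertices and contains each possible edge independently with probability $p$. Write $L_1$ for the number of vertices in its largest component. If $p=n^{-1}+\lambda n^{-4/3}$ with $\lambda$ fixed, then $L_1$ is typically of order $n^{2/3}$, and Pittel \cite{pittel} found the upper tail of the limiting law of $L_1/n^{2/3}$. Roberts \cite{roberts} allowed $\lambda$ and $a=k/n^{2/3}$ to grow with $n$. With $G_\lambda(a)=a(a-2\lambda)^2/8$, he showed that
\begin{equation}\label{eq:roberts}
\P(L_1=k)\sim\frac{k^{1/2}}{(8\pi)^{1/2}n}e^{-G_\lambda(a)}\quad\text{and}\quad \P(L_1\ge k)\sim\frac{a^{1/2}}{(8\pi)^{1/2}G'_\lambda(a)}e^{-G_\lambda(a)}
\end{equation}
when $n^{2/3}\ll k\ll n^{3/4}$, $|\lambda|\ll n^{1/12}$ and $\lambda\le a/3$. His bound on the relative error includes the terms $1/a$ and $k^4/n^3$.

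In this article we remove the restrictions $k\ll n^{3/4}$ and $|\lambda|\ll n^{1/12}$, and reduce the relative error to $O(a^{-3})$. We do so by comparing $L_1$ with a binomial random variable instead of expanding around $p=1/n$. The resulting formula for $\P(L_1\ge k)$ is valid from the subcritical phase to beyond the connectivity threshold.

We also replace $\lambda\le a/3$ by $\lambda\le Ma$, for any constant $M$, in the asymptotics of $\P(L_1=k)$. This takes us into the lower tail of the giant, where the expected number of components of size $k$ eventually ceases to be the right answer, even on the exponential scale. As far as we know, only logarithmic asymptotics were available beyond that point.

\section{Results and further discussion}

\subsection{Main results}

Let $p\in(0,1)$, and write $\P_n$ for the law of $G(n,p)$. Define
\[t=-\log(1-p),\qquad \beta(s)=\frac{s}{e^s-1},\qquad \Lambda_j=1-e^{-tj},\qquad \nu_j=\frac{j}{\Lambda_j}.\]
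To a positive integer $k$ we attach the parameters
\[c=tk,\quad b=\beta(c),\quad \nu=\nu_k,\quad \ell=\nu-k=\frac bt,\quad \sigma=\Big(\frac{\ell}{1-b}\Big)^{1/2},\quad \omega=k(c\wedge1)^2.\]
Informally, $\nu$ is the number of vertices for which the typical giant has size $k$. Thus $n<\nu$ is the upper tail, $n>\nu$ is the lower tail, and $\sigma$ is the width of the window between them. Our large parameter is $\omega$, which is of order $a^3=k^3/n^2$ when $np$ is of order $1$.

Implied constants depend only on the fixed numbers $M$ and $\eta$ in our statements. Except in Proposition \ref{prop:conn} and Section \ref{sec:conn}, we always assume that $\omega$ exceeds a large constant depending on these numbers.

\begin{thm}\label{thm:upper}
Let $k\le n$ and $B\sim\Bin(n,\Lambda_k)$. Set $r=(n-k)/\ell$ and $\rho=re^{b(1-r)}$.
\begin{enumerate}[(a)]
\item Fix $\eta\in(0,1)$. If $n\le\nu+(1-\eta)k$, then
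\[\P_n(L_1=k)=(1-b)\,\P(B=k)\,(1+O(\omega^{-1})).\]
\item Fix $M$. If $c\le M$ and $z=(\nu-n)/\sigma\ge1$, then
\[\P_n(L_1\ge k)=\frac{1-b}{1-\rho}\,\P(B=k)\,(1+O(\omega^{-1}+z^{-2})).\]
\item As $\omega\to\infty$, uniformly over all $n$, $k$ and $p$,
\[\P_n(L_1\ge k)\sim H\,\P(B\ge k),\qquad\text{where } H=\begin{cases}\dfrac{(1-b)(1-r)}{1-\rho}&\text{if }r<1,\\[2mm] 1&\text{if }r\ge1.\end{cases}\]
\end{enumerate}
\end{thm}

Suppose for example that $np\ge1/2$ and $\lambda\le a/3$. Since $\nu\ge1/t+k/2$ and $1/t\ge1/p-1$, we have $\nu-n\ge k/6-1$. Hence $z^2$ is at least of order $\omega$, and both (a) and (b) have relative error $O(a^{-3})$, for all $k$ up to $n$.

In the lower tail the dominant configurations contain $m$ components of size close to $k$, where $m$ increases by one each time $n$ passes a point of $\ell+k\mathbb N$. Let
\[\Pi_m=\frac{n!}{(k!)^m(n-mk)!}\big((1-b)\Lambda_k^k\big)^m(1-p)^{mk(n-mk)+\binom m2k^2}.\]
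Also let $\kappa=-\beta'(c)\in(0,1/2)$, $\Psi_0=1$ and
\[\Psi_m(y)=\int_{[0,\infty)^m}\exp\Big(-y\sum_iv_i-\frac12\Big(\sum_iv_i\Big)^2+\frac\kappa2\sum_iv_i^2\Big)\,dv.\]

\begin{thm}\label{thm:lower}
Fix $M$ and suppose that $c\le M$. Let $m\ge1$ be an integer and $N=n-mk$.
\begin{enumerate}[(a)]
\item Suppose that $\ell<N<\nu$, and set $z=\min(N-\ell,\nu-N)/\sigma$ and $\tau=(\ell/N)e^{t(N-\ell)}$. There exists $\eps=\eps(M)>0$ such that if $m\le\eps z$, then
\begin{align*}
\P_n(L_1\le k)&=\frac{\Pi_m}{m!\,(1-\tau)^m}\,(1+O(m^2/z^2)),\\
\P_n(L_1=k)&=\frac{(1-\tau^m)\,\Pi_m}{m!\,(1-\tau)^m}\,(1+O(m^2/z^2)).
\end{align*}
\item Suppose that $m\le M$ and $N=\ell+y\sigma$ with $|y|\le M$. Then, uniformly as $\omega\to\infty$,
\[\P_n(L_1\le k)\sim\frac{\sigma^m\,\Pi_m}{m!}\Psi_m(y)\quad\text{and}\quad\P_n(L_1=k)\sim\frac{\sigma^{m-1}\,\Pi_m}{(m-1)!}\Psi_{m-1}(y).\]
\end{enumerate}
\end{thm}

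Together, the two theorems determine $\P_n(L_1=k)$ up to a factor $1+o(1)$ whenever
\[n^{2/3}\ll k\le n\qquad\text{and}\qquad 1/M\le np\le1+Mk/n.\]
Indeed, in this range $c$ is bounded and $n-\nu\le Mk+1$. If Theorem \ref{thm:upper}(a) does not apply with $\eta=1/2$, then along a subsequence the distance from $n$ to $\ell+k\mathbb N$ is either much larger than $\sigma$ or $O(\sigma)$, and Theorem \ref{thm:lower} applies with $m$ bounded.

Theorem \ref{thm:lower}(a) also allows $m\to\infty$. For fixed $np>1$, and $z$ of its maximal order $\omega^{1/2}$, it reaches down to $k\gg n^{4/5}$. We do not obtain lower tail asymptotics when $m\to\infty$ and $z=O(m)$, and we do not treat several large components when $c\to\infty$.

The next result shows what happens to \eqref{eq:roberts} beyond $n^{3/4}$.

\begin{cor}\label{cor:near}
Suppose that $n^{2/3}\ll k\ll n$, $|\lambda|\ll n^{1/3}$ and $\lambda\le a/3$. Then \eqref{eq:roberts} holds with $e^{-G_\lambda(a)}$ replaced by $e^{-J}$, where
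\[J=k\log\frac{k}{n(1-e^{-c})}+(n-k)\Big(c+\log\Big(1-\frac kn\Big)\Big).\]
If $\lambda=0$ then $J=\frac{k^3}{8n^2}+\frac{k^4}{12n^3}+O(\frac{k^5}{n^4})+o(1)$, so \eqref{eq:roberts} itself fails once $k$ is of order $n^{3/4}$.
\end{cor}

\subsection{Further results and sketch of proof}

The proof in \cite{roberts} counts components by their number of edges and sums over Wright's coefficients. We work instead with the probability $P_k$ that $G(k,p)$ is connected. In Section \ref{sec:conn} we derive the following estimate from two exact identities for a first passage time.

\begin{prop}\label{prop:conn}
For all $k\ge1$ and $p\in(0,1)$, with absolute implied constants,
\[P_k=\Lambda_k^{k-1}\big(1-(1+c)e^{-c}+O(1/k)\big)=(1-b)\Lambda_k^k\,(1+O(1/\omega)).\]
\end{prop}

Let $\mu_n(k_1,\ldots,k_m)$ be the expected number of ordered $m$-tuples of distinct components of $G(n,p)$ with sizes $k_1,\ldots,k_m$. Put $u(j)=e^{tj^2/2}/j!$ and $w_j=P_ju(j)$. Choosing the vertex sets, and requiring that each is connected and that no edge leaves it, gives the standard formula
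\begin{equation}\label{eq:mu}
\mu_n(k_1,\ldots,k_m)=w_{k_1}\cdots w_{k_m}\frac{u(n-k_1-\cdots-k_m)}{u(n)}.
\end{equation}
By Proposition \ref{prop:conn}, therefore,
\begin{equation}\label{eq:mubin}
\mu_n(k)=(1-b)\P(B=k)(1+O(1/\omega)),\qquad \mu_n(k,\ldots,k)=\Pi_m(1+O(1/\omega))^m.
\end{equation}
The component of a given vertex has size $k$ with probability $k\mu_n(k)/n$, so \eqref{eq:mubin} also extends \cite[Theorem 2(a)]{roberts} to all $n\ge k$ and all $p$ for which $\omega$ is large.

In Section \ref{sec:first} we study how $\mu_n(k)$ varies with $k$, and in Section \ref{sec:upper} we sum it to prove Theorem \ref{thm:upper}. For the lower tail we must also show that configurations with fewer than $m$ components of size near $k$ are negligible. A large deviation bound is too weak for this, since in Theorem \ref{thm:lower}(b) we can afford to lose only a constant factor. We prove what is needed in Section \ref{sec:comparison}.

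\begin{prop}\label{prop:bound}
Fix $M$. There is a constant $C$ such that if $c\le M$, $m\ge1$ and $\ell<n-mk\le\nu$, then
\[\P_n(L_1\le k)\le(C\sigma w_k)^m\frac{u(n-mk)}{u(n)}.\]
\end{prop}

Theorem \ref{thm:lower} is then proved in Section \ref{sec:lower}.

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. The positive constants $C$ and $\delta$ may change from line to line. The function $\beta$ is decreasing and convex, with $\beta(0)=1$ and $\beta'(0)=-1/2$, and $t\nu_j=tj+\beta(tj)$. It follows that
\[\tfrac12\le\frac{d\nu_j}{dj}\le1,\qquad \nu\ge\frac1t+\frac k2,\qquad 1-b\asymp c\wedge1,\qquad \sigma\lesssim k\omega^{-1/2},\]
and that when $c\le M$,
\[\ell\asymp\nu\asymp1/t,\qquad \sigma^{-2}\asymp tc=t^2k,\qquad k/\sigma\asymp\omega^{1/2},\qquad \sigma\gtrsim k^{1/2}.\]
We use these facts without comment. Finally, let $I(x)=x-1-\log x$, and note that $I(b)=I(b+c)$.

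\subsection{Related work}

The closest earlier results are those of Pittel \cite{pittel} and Roberts \cite{roberts}. De Ambroggio and Roberts \cite{ballot} recovered the tail estimate in \eqref{eq:roberts} up to constant factors, in a smaller range, using ballot theorems. Roberts' estimate is a key input to recent work on the dynamical critical graph \cite{dynamical}. Sun \cite{sun26} uses an edge-counting version of \eqref{eq:mu} to bound high factorial moments inside the critical window.

O'Connell \cite{oconnell} proved a large deviation principle for $L_1/n$ when $np$ is fixed. The idea that an undersized giant is accompanied by others of the same size comes from his rate function. Puhalskii \cite{puhalskii} obtained large and moderate deviation principles, including near criticality; see also \cite{abp,akp,bcs,sun23}. These results are logarithmic. Typical fluctuations of the giant are Gaussian \cite{stepanov,pw,br}, and Theorem \ref{thm:lower}(b) with $m=1$ is a form of that known fact.

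The leading term in Proposition \ref{prop:conn} is also known. Stepanov \cite{stepanov} found it for $c$ bounded away from $0$, and small $c$ was treated by van der Hofstad and Spencer \cite{hs} and by Chinyaev and Shklyaev \cite{cs}. In their ranges, Theorem \ref{thm:upper}(a) without a rate follows quickly from those results. Our contribution to Proposition \ref{prop:conn} is the uniform error term, which we need for our rates and for letting $m$ grow. We take the balls-in-bins representation of $P_k$ from \cite{hs}, and its form as a Poisson bridge cut into three parts from \cite{cs}. Identity \eqref{eq:id1} was suggested by the tangent approximation for first passage densities \cite{ferebee}, and \eqref{eq:id2} is similar in spirit to a formula of R\'ath \cite{rath}.

\section{Approximating the probability of connectedness}\label{sec:conn}

For an integer $N\ge1$ and a real $\Lambda\ge\Lambda_N$, let \emph{experiment $(N,\Lambda)$} consist of placing $N-1$ independent uniform points in $[0,\Lambda]$. Let $T\le N$ be the least $j\ge1$ for which $[0,\Lambda_j]$ contains fewer than $j$ points; it then contains exactly $j-1$. Write $\pi_j$ for the probability that $T=j$ in experiment $(j,\Lambda_j)$. Conditioning on which points fall in $[0,\Lambda_j]$ shows that, in experiment $(N,\Lambda)$,
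\begin{equation}\label{eq:T}
\P(T=j)=\pi_j\binom{N-1}{j-1}\Big(\frac{\Lambda_j}\Lambda\Big)^{j-1}\Big(1-\frac{\Lambda_j}\Lambda\Big)^{N-j},\qquad1\le j\le N.
\end{equation}
Taking $\Lambda=1$, we see that $x_j=\pi_j\Lambda_j^{j-1}$ solves the triangular system
\[\sum_{j=1}^N\binom{N-1}{j-1}x_je^{-tj(N-j)}=1,\qquad N\ge1.\]
So does $x_j=P_j$, by considering the component of one vertex in $G(N,p)$. Hence $P_j=\pi_j\Lambda_j^{j-1}$.

For the rest of this section, $k\ge2$ and $T$ comes from experiment $(k,\Lambda_k)$. We write $\gamma=c\wedge1$ and, given $j$,
\[s=tj,\qquad s'=t(k-j),\qquad F=\frac{\Lambda_j}{\Lambda_k}=1-\frac{e^{s'}-1}{e^c-1}.\]

\begin{lem}\label{le:id}
Let $R(j)=e^{-tj^2}\big(1+\Lambda_j^2/(e^{s'}-1)\big)^{k-j}$ for $j<k$, and $R(k)=e^{-tk^2}$. Then
\begin{align}
\E[\beta(t(k-T))]&=\pi_k+b(1-1/k),\label{eq:id1}\\
\E[R(T)]&=e^{-c}.\label{eq:id2}
\end{align}
\end{lem}

\begin{proof}
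For $j<k$, the ratio of \eqref{eq:T} in experiment $(k-1,\Lambda_k)$ to \eqref{eq:T} in experiment $(k,\Lambda_k)$ is
\[\frac{k-j}{(k-1)(1-F)}=\frac{k\beta(s')}{(k-1)b}.\]
The former probabilities sum to $1$, and $\P(T=k)=\pi_k$, which gives \eqref{eq:id1}. For experiment $(k,e^c\Lambda_k)$ the corresponding ratio is $e^{-c(k-1)}=e^cR(k)$ when $j=k$, and otherwise it is
\[e^{-c(j-1)}\Big(\frac{1-e^{-c}F}{1-F}\Big)^{k-j}=e^{-c(j-1)}\Big(\frac{e^c-2+e^{-s}}{e^{s'}-1}\Big)^{k-j}=e^cR(j).\]
This gives \eqref{eq:id2} in the same way.
\end{proof}

To use these identities we show that $T$ is close to either $0$ or $k$. We begin with a rough bound.

\begin{lem}\label{le:rough}
For all $j\ge1$ we have $\pi_j\lesssim1/j+(tj)^2$.
\end{lem}

\begin{proof}
We may take $j=k\ge3$ and $c\le1$. Let $S_i$, $i\le k$, be the partial sums of independent Poisson variables with means $\nu(\Lambda_i-\Lambda_{i-1})$. These means lie in $[b,b+c]$ and sum to $k$. Then
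\[\pi_k=\P(S_i\ge i\ \forall i<k\mid S_k=k-1),\qquad\P(S_k=k-1)\asymp k^{-1/2}.\]
Let $h=\lfloor k/3\rfloor$. The event and the conditioning together imply the independent events
\[A_1=\{S_i\ge i\text{ for }1\le i\le h\},\qquad A_2=\{S_k-S_{k-i}<i\text{ for }1\le i\le h\}.\]
The middle increment $S_{k-h}-S_h$ takes any given value with probability $O(k^{-1/2})$, so $\pi_k\lesssim\P(A_1)\P(A_2)$.

To bound $\P(A_1)$, raise every mean to $x=b+c$. Then $A_1$ says that a Poisson$(x)$ branching process has more than $h$ individuals. Its survival probability is $1-e^{-c}$, so
\[\P(A_1)\le1-e^{-c}+\sum_{i>h}\frac{e^{-xi}(xi)^{i-1}}{i!}\lesssim c+k^{-1/2}.\]
To bound $\P(A_2)$, lower every mean to $b$. The ballot theorem \cite{takacs} states that partial sums $S'_i$ of i.i.d.\ non-negative integer variables satisfy $\P(S'_i<i\text{ for }1\le i\le h\mid S'_h)=(1-S'_h/h)_+$. Thus $\P(A_2)\le1-b+h^{-1/2}\lesssim c+k^{-1/2}$.
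\end{proof}

\begin{lem}\label{le:U}
Let $U=T\wedge(k-T)$. Then $\E[U]\lesssim1/c$ and $\E[U^2]\lesssim1/(c\gamma^2)$.
\end{lem}

\begin{proof}
Take $1\le j<k$, and set $x=j/k$, $i=j\wedge(k-j)$ and $\theta=1+c/2$. We have
\[\frac F{1-F}\cdot\frac{1-x}x=\frac{e^s-1}s\cdot\frac{s'}{1-e^{-s'}}\ge\Big(1+\frac s2\Big)\Big(1+\frac{s'}2\Big)\ge\theta,\]
so $F\ge\theta x/(1-x+\theta x)\ge x$. Since $y^j(1-y)^{k-j}$ is decreasing for $y\ge x$,
\[\P(T=j)=\pi_j\frac xF\binom kjF^j(1-F)^{k-j}\le\pi_j\binom kjx^j(1-x)^{k-j}e^{-kf(x)}\lesssim\pi_ji^{-1/2}e^{-kf(x)},\]
where $f(x)=\log(1-x+\theta x)-x\log\theta$. This function is concave and vanishes at $0$ and $1$, so $kf(x)\ge2if(1/2)$. Therefore
\[\P(T=j)\lesssim\pi_ji^{-1/2}\zeta^i,\qquad\zeta=\frac{4\theta}{(1+\theta)^2}=1-\frac{c^2}{(4+c)^2}.\]
If $c\ge1$ then $\zeta\le\frac{24}{25}\wedge\frac8c$, and both moments are $O(1/c)$. If $c\le1$ then Lemma \ref{le:rough} gives, for $q=1,2$,
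\[\E[U^q]\lesssim\sum_{i\ge1}i^{q-1/2}(1/i+c^2)e^{-c^2i/25}\lesssim c^{1-2q}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conn}]
Since $1-(1+c)e^{-c}=(1-b)\Lambda_k\asymp\gamma^2$, it suffices to show that $\pi_k=(1-b)\Lambda_k+O(1/k)$. This is trivial for $k=1$, and follows from Lemma \ref{le:rough} if $\omega<1$. So assume that $\omega\ge1$, and let $\alpha=\P(T>k/2)$. As $|\beta'|\le1/2$,
\[\beta(t(k-T))=b+(1-b)\mathbf 1_{\{T>k/2\}}+O(tU).\]
Hence, by \eqref{eq:id1} and Lemma \ref{le:U},
\begin{equation}\label{eq:pialpha}
\pi_k=(1-b)\alpha+O(1/k).
\end{equation}
Combined with Lemma \ref{le:rough}, this shows that $\alpha\lesssim\gamma$.

We now find $\alpha$ from \eqref{eq:id2}. For $j<k$ let $X=\Lambda_j^2/(e^{s'}-1)$, so that
\[\log R(j)=-tj^2+(k-j)\log(1+X),\qquad(k-j)X=tj^2\beta(s')(\Lambda_j/s)^2.\]
Thus $\log R(j)\le-tj^2(1-(\Lambda_j/s)^2)\le0$, which also holds for $j=k$. In particular $R(j)\le e^{-\delta\omega}$ when $j>k/2$.

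Next take $j\le k/2$. We always have $\log R(j)\ge-tj^2$. If $c\le1$ then $X\le s^2/s'\le c$, and $\log(1+X)\ge X(1-X)$ improves this to $\log R(j)\ge-Cctj^2$. In both cases $0\le1-R(j)\lesssim\gamma tj^2$. Consequently
\[\Lambda_k=\E[1-R(T)]=\alpha+O(\alpha e^{-\delta\omega})+O(\gamma t\,\E[U^2])=\alpha+O\Big(\frac1{k\gamma}\Big).\]
Substituting into \eqref{eq:pialpha} completes the proof.
\end{proof}

\section{First moment estimates}\label{sec:first}

We need an upper bound on $\mu_N(j)$, and a comparison between the weights $w_j$ for different $j$.

\begin{lem}\label{le:gauss}
If $tN\le M$ and $t^2j^3\ge1$, then
\begin{equation}\label{eq:gauss}
\mu_N(j)\lesssim tj^{1/2}\exp\big(-\delta t^2j(N-\nu_j)^2\big).
\end{equation}
If $c\le M$, $z\ge0$ and $N\le\nu-z\sigma$, then $\P_N(L_1\ge k)\lesssim e^{-\delta z^2}$.
\end{lem}

\begin{proof}
We may assume that $j\le N$. Proposition \ref{prop:conn} gives $\mu_N(j)\lesssim tj\,\P(\Bin(N,\Lambda_j)=j)$. Let $X$ and $X'$ be independent Poisson variables with means $N\Lambda_j=jN/\nu_j$ and $Ne^{-tj}\ge Ne^{-M}$. Then
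\[\P(\Bin(N,\Lambda_j)=j)=\frac{\P(X=j)\P(X'=N-j)}{\P(X+X'=N)}\lesssim\P(X=j)\le j^{-1/2}e^{-jI(N/\nu_j)}.\]
Now \eqref{eq:gauss} follows, because $1\le t\nu_j\le M+1$ and $I(x)\gtrsim(x-1)^2$ on $(0,M]$.

For the second statement, note that $tN\le M+1$ and $\nu_{k+d}-N\ge z\sigma+d/2$. Therefore
\[\P_N(L_1\ge k)\le\sum_{d\ge0}\mu_N(k+d)\lesssim\frac1\sigma\sum_{d\ge0}\Big(1+\frac dk\Big)^{1/2}e^{-\delta z^2-\delta d^2/\sigma^2}\lesssim e^{-\delta z^2}.\qedhere\]
\end{proof}

Let $\phi(y)=y\log(\Lambda_y/y)+y+ty^2/2$. Differentiating,
\begin{equation}\label{eq:phi}
\phi'(y)=\log(et)+I(\beta(ty)),\qquad\phi'(k)=b-\log\ell,\qquad\phi''(k)=\kappa/\sigma^2.
\end{equation}
In particular $\phi$ is convex, and $\phi''(y)=O(t)$ and $\phi'''(y)=O(t^2)$ while $ty$ is bounded.

\begin{lem}\label{le:w}
Let $\Delta(d)=\phi(k+d)-\phi(k)-d\phi'(k)\ge0$. For integers $d\ge-k/2$,
\[\frac{w_{k+d}}{w_k}=\Big(\frac{e^b}\ell\Big)^d\exp\Big(\Delta(d)+O\Big(\frac{|d|}k+\frac1\omega\Big)\Big).\]
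\end{lem}

\begin{proof}
For $j\ge k/2$, Proposition \ref{prop:conn} and Stirling's formula give
\[w_j=\frac{1-\beta(tj)}{(2\pi j)^{1/2}}\,e^{\phi(j)}(1+O(1/\omega)).\]
Since $1-\beta$ is increasing, concave and zero at $0$, the first factor has logarithmic derivative $O(1/j)$. The result follows from \eqref{eq:phi}.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}: summing the upper tail}\label{sec:upper}

Throughout this section $N=n-k$ and $z=(\nu-n)/\sigma=(\ell-N)/\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:upper}(a)]
Given that a set of $k$ vertices is a component, the rest of the graph is a copy of $G(N,p)$. Hence
\[\mu_n(k)\,\P_N(L_1<k)\le\P_n(L_1=k)\le\mu_n(k).\]
By \eqref{eq:mubin} it is enough to show that $\P_N(L_1\ge k)\lesssim e^{-\delta\omega}$, given that $N\le\nu-\eta k$. If $c\le1$ this follows from Lemma \ref{le:gauss}. If $c\ge1$ then $\nu\le2k$, so $N\Lambda_j=jN/\nu_j\le(1-\eta/2)j$ for all $j\ge k$. By \eqref{eq:mubin} and Chernoff's bound $\mu_N(j)\lesssim e^{-\delta j}$, and we sum over $j\ge k=\omega$.
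\end{proof}

Both $\nu$ and $\omega$ increase with $k$. Applying the argument above to every $j\ge k$, we obtain
\begin{equation}\label{eq:sum}
\P_n(L_1\ge k)=(1+O(1/\omega))\sum_{d=0}^N\mu_n(k+d)\qquad\text{whenever }n\le\nu+k/2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}(b)]
The case $N=0$ is part (a), so let $N\ge1$ and $x=tN<b$. By \eqref{eq:mu} and Lemma \ref{le:w}, and since $td\lesssim d/k$,
\[\frac{\mu_n(k+d)}{\mu_n(k)}=\rho^d\chi_d\,e^{\Delta(d)+O(d/k+1/\omega)},\qquad\text{where }\chi_d=\prod_{i=0}^{d-1}\Big(1-\frac iN\Big)_+e^{ti}.\]
The function $I$ is decreasing and convex on $(0,1]$. So for $0\le i<N$, by \eqref{eq:phi},
\[\phi'(k+i)-\phi'(k)\le I(b-ti)-I(b)\le I(x-ti)-I(x)=-\log\big((1-i/N)e^{ti}\big).\]
The left-hand side is $\Delta(i+1)-\Delta(i)+O(t)$, and therefore $\chi_de^{\Delta(d)}\le e^{Cd/k}$. On the other hand, the $i$th factor of $\chi_d$ lies in $[0,1]$ and is at least $1-((1-x)i+ti^2)/N$. Thus
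\begin{equation}\label{eq:sandwich}
1-\frac{(1-x)d^2+td^3}N\le\chi_de^{\Delta(d)}\le e^{Cd/k}\qquad\text{for all }d\ge0.
\end{equation}

Next,
\[1-\rho=\frac{1}{be^{-b}}\int_x^b(1-y)e^{-y}dy\ge\frac{(b-x)(1-x)}2=\frac{z\sigma t(1-x)}2,\]
and $t(1-x)\ge t(1-b)\asymp\sigma^{-2}$. In particular $k(1-\rho)\gtrsim z\omega^{1/2}$ is large. Let $D$ have law $\P(D=d)=(1-\rho)\rho^d$, so that $\E[D^q]\lesssim\rho(1-\rho)^{-q}$ for $q=1,2,3$. Using $\rho/N\le e/\ell\lesssim t$, we find that
\[\frac{\E[D]}k\lesssim\E[e^{CD/k}]-1\lesssim\frac1{z\omega^{1/2}},\qquad\frac{(1-x)\E[D^2]}N\lesssim\frac1{z^2},\qquad\frac{t\,\E[D^3]}N\lesssim\frac{t^2\sigma^3}{z^3}\lesssim\frac1{z\omega^{1/2}}.\]
With \eqref{eq:sandwich} these give $\sum_d\mu_n(k+d)=\mu_n(k)(1-\rho)^{-1}(1+O(\omega^{-1}+z^{-2}))$. Now apply \eqref{eq:sum} and \eqref{eq:mubin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(c)]
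It suffices to show that every sequence of parameters with $\omega\to\infty$ has a subsequence along which the claim holds. If $N=0$ then $H=1-b$ and part (a) applies, so let $N\ge1$. Write $\alpha_d=\P(B=k+d)$. Then $\alpha_{d+1}/\alpha_d=r(1-d/N)/(1+(d+1)/k)$ for $d\le N$, whence
\begin{equation}\label{eq:alpha}
r^d\Big(1-\frac{d^2}N-\frac{d^2}k\Big)\le\frac{\alpha_d}{\alpha_0}\le r^de^{-d(d-1)/(2N)}\qquad\text{for all }d\ge0.
\end{equation}
There are four cases. In the first three, \eqref{eq:sum} applies because $\sigma=o(k)$.

\emph{Case 1: $c$ is bounded and $z\to\infty$.} By \eqref{eq:alpha}, $\P(B\ge k)$ equals $\alpha_0/(1-r)$ with a relative error of order at most
\[\frac r{(1-r)^2}\Big(\frac1N+\frac1k\Big)\lesssim\frac{\ell^2}{kz^2\sigma^2}\lesssim\frac1{z^2}.\]
The claim follows from part (b).

\emph{Case 2: $c$ and $z$ are bounded.} Here $1-r=O(k^{-1/2})=o(1-b)$. Since $1-\rho=(1-b)(1-r)+O((1-r)^2)$, we have $H\to1$. Put $v=(ke^{-c})^{1/2}$ and $y_j=(j-n\Lambda_j)/v$, so that $y_k=O(1)$. For any fixed $K$, uniformly over $k\le j\le k+K\sigma$, the variance of $\Bin(n,\Lambda_j)$ is asymptotic to $v^2$ and
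\[y_{j+1}-y_j=\frac{1-npe^{-tj}}v=\frac{1-b+O(k^{-1/2})}v\sim\frac{1-b}v\asymp\frac1\sigma.\]
By \eqref{eq:mubin} and the de Moivre-Laplace theorem, $\mu_n(j)\sim(y_{j+1}-y_j)(2\pi)^{-1/2}e^{-y_j^2/2}$ for these $j$. By \eqref{eq:gauss}, the sum of $\mu_n(j)$ over $j>k+K\sigma$ tends to $0$ uniformly as $K\to\infty$. Hence
\[\P_n(L_1\ge k)=(2\pi)^{-1/2}\int_{y_k}^\infty e^{-y^2/2}dy+o(1)=\P(B\ge k)+o(1),\]
and these quantities are bounded away from $0$.

\emph{Case 3: $c\to\infty$ and $z\ge-K$ for a fixed $K$.} Here constants may depend on $K$. We have $b\to0$, $H=1+O(b)$, $\sigma^2\sim\ell$ and $\ell=o(k)$. From $1\le N\le\ell+K\sigma$ we get $N\lesssim\ell$, so $t\lesssim b/N$ and $r\le1+O(N^{-1/2})$. By \eqref{eq:mubin}, uniformly over $0\le d\le N$,
\[\mu_n(k+d)\sim\alpha_de^{E_d},\qquad\text{where }E_d=(k+d)\log(\Lambda_{k+d}/\Lambda_k)-td(N-d).\]
The function $y\mapsto\log\Lambda_y$ has derivative $b/k$ at $k$, and second derivative $O(tb/k)$ on $[k,\infty)$. Hence $E_d=bd(1-r)+O(td^2)$.

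Set $x_d=d(1-r)_++d^2/N$ and $d_0=\min(N^{1/2},1/(1-r)_+)\ge1$. Then $|E_d|\lesssim b(1+x_d)$, while \eqref{eq:alpha} gives $\alpha_d\lesssim\alpha_0e^{-x_d/4}$. Therefore
\[\sum_{d=0}^N\alpha_d|e^{E_d}-1|\lesssim b\alpha_0\sum_{d\ge0}e^{-x_d/8}\lesssim b\alpha_0d_0.\]
Also by \eqref{eq:alpha}, $\alpha_d\ge\alpha_0/4$ for $d\le d_0/2$, so $\P(B\ge k)\ge\alpha_0d_0/8$. Thus $\sum_d\mu_n(k+d)\sim\P(B\ge k)$.

\emph{Case 4: $z\to-\infty$.} Now $H=1$, and we show that both probabilities tend to $1$. In independent trials with success probability $\Lambda_k$, the time of the $k$th success has mean $\nu$ and variance $\ell/\Lambda_k\le\sigma^2$. Fix $K\ge1$ and let $n_1=\lfloor\nu+K\sigma\rfloor$. By Chebyshev's inequality, $\P(\Bin(n_1,\Lambda_k)\ge k)\ge1-K^{-2}$. The cases already treated apply to $n_1$, with $H\to1$, and give $\P_{n_1}(L_1\ge k)\ge1-K^{-2}-o(1)$. Both probabilities increase with the number of vertices, and eventually $n\ge n_1$. Letting $K\to\infty$ finishes the proof.
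\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:near}]
As noted after Theorem \ref{thm:upper}, parts (a) and (b) apply with error $O(a^{-3})$. Let $x=k/n$. Stirling's formula gives $\P(B=k)\sim(2\pi k)^{-1/2}e^{-J}$. Also $1-b\sim x/2$ and $1-tN\sim x-\lambda n^{-1/3}\ge2x/3$, so
\[1-\rho\sim I(tN)-I(b)\sim\tfrac12(x-\lambda n^{-1/3})^2-\tfrac18x^2=n^{-2/3}G'_\lambda(a).\]
This proves the first claim. If $\lambda=0$ then $c=x+O(x/n)$, and $\partial J/\partial c=O(k)$ between $x$ and $c$. Replacing $c$ by $x$ therefore changes $J$ by $o(1)$, and the second claim follows by Taylor expansion in $x$.
\end{proof}

\section{Small $k$: a comparison argument}\label{sec:comparison}

Let $Z(n)=u(n)\P_n(L_1\le k)$, with $Z(0)=1$. Conditioning on the component of one vertex gives
\begin{equation}\label{eq:rec}
nZ(n)=\sum_{j=1}^kjw_jZ(n-j),\qquad n\ge k.
\end{equation}
We will compare $Z$ with a sequence obtained by continuing the ratios of $u$ periodically. Let $n_*=\lfloor\nu\rfloor$, and define
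\[\hat u(n)=u(n)\ \text{ for }n\le n_*,\qquad\hat u(n)=\hat u(n-k)\frac{u(n_*)}{u(n_*-k)}\ \text{ for }n>n_*.\]
The next lemma says that when $\hat u$ is substituted into \eqref{eq:rec}, the small values of $j$ fall short of the left-hand side by a margin comparable to the contribution of the large values.

\begin{lem}\label{le:super}
Suppose that $c\le M$. There exist $\eta\in(0,1)$ and $C_1\ge1$, depending only on $M$, such that for every $n>n_*$ the numbers $\hat\mu(j)=w_j\hat u(n-j)/\hat u(n)$ satisfy
\[\sum_{j\le\eta k}j\hat\mu(j)\le n-\frac k2\qquad\text{and}\qquad\sum_{\eta k<j\le k}\hat\mu(j)\le C_1.\]
\end{lem}

\begin{proof}
Let $\Jc=\{n_*-k+1,\ldots,n_*\}$, the set of integers in $(\ell,\nu]$. Write $\bar\imath$ for the element of $\Jc$ congruent to $i$ modulo $k$. Set
\[g(i)=\frac{u(i-1)}{u(i)}=\frac{e^{t/2}}{et}e^{-I(ti)}.\]
Then for $j\le k$ and $N\ge j$,
\[\mu_N(j)=w_j\prod_{i=N-j+1}^Ng(i)\qquad\text{and}\qquad\hat\mu(j)=w_j\prod_{i=n-j+1}^ng(\bar\imath).\]
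View $\Jc$ as a cycle. The indices $\bar\imath$ in the last product form an arc of length $j$ ending at $\bar n$. Say that the arc \emph{wraps} if it passes from the largest element of $\Jc$ to the smallest. If it does not wrap, then $\hat\mu(j)=\mu_{\bar n}(j)$.

For the first sum, suppose that the arc of length $\lfloor\eta k\rfloor$ wraps. Then each of its elements $\bar\imath$ is within $\eta k$ of $\ell$ or $\nu$. We have $I(t\ell)=I(t\nu)\gtrsim c^2$, and $|I'|\lesssim c$ on $[t\ell,t\nu]$, so $I(t\bar\imath)\ge(\delta-C\eta)c^2$. On the other hand, if $n_0=\lfloor1/t\rfloor$ and $\eta M\le1/2$, then $I(ti)\le\eta^2c^2$ for $n_0-\lfloor\eta k\rfloor<i\le n_0$. Fixing $\eta$ small enough and comparing the products term by term, we obtain $\hat\mu(j)\le\mu_{n_0}(j)$ for all $j\le\eta k$.

If that arc does not wrap, then $\hat\mu(j)=\mu_{\bar n}(j)$ for all $j\le\eta k$. Since $\sum_jj\mu_N(j)=N$ for every $N$, in both cases the first sum is at most $\max(n_0,\bar n)$. This is at most $n-k/2$, because $n>\nu\ge1/t+k/2$ and $\bar n\le n-k$.

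For the second sum, note that the complement of an arc that wraps is an interval of $k-j$ elements of $\Jc$. As $\log g$ is concave, its sum over such an interval is smallest when the interval lies at one end of $\Jc$. So for every $j\le k$,
\[\hat\mu(j)\le\mu_{\bar n}(j)+\mu_{n_*}(j)+\mu_{n_*-k+j}(j).\]
For $j>\eta k$, \eqref{eq:gauss} bounds each term by $C\sigma^{-1}\exp(-\delta(N-\nu_j)^2/\sigma^2)$, with the appropriate $N$. As a function of $j$, the quantity $N-\nu_j$ has derivative at most $-1/2$ in the first two terms, and derivative $-\beta'(tj)\ge-\beta'(M)>0$ in the third. Each of the three sums is therefore $O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Let $q(n)=\lceil(n-n_*)_+/(\eta k)\rceil$. We claim that $Z(n)\le(2C_1)^{q(n)}\hat u(n)$ for all $n$. This is clear for $n\le n_*$. If $n>n_*$ and $j>\eta k$ then $q(n-j)\le q(n)-1$. So by induction, \eqref{eq:rec} and Lemma \ref{le:super},
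\[\frac{nZ(n)}{\hat u(n)}\le\Big(n-\frac k2\Big)(2C_1)^{q(n)}+C_1k(2C_1)^{q(n)-1}=n(2C_1)^{q(n)},\]
as claimed. Now if $\ell<n-mk\le\nu$, then $q(n)\le2m/\eta$ and
\[\hat u(n)=u(n-mk)\Big(\frac{w_k}{\mu_{n_*}(k)}\Big)^m.\]
Finally, $\Bin(n_*,\Lambda_k)$ has mean within $1$ of $k$ and variance of order $k$. Hence $\mu_{n_*}(k)\asymp ck^{-1/2}\asymp1/\sigma$ by \eqref{eq:mubin}.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}: several large components}\label{sec:lower}

In this section $c\le M$ and $N=n-mk$. We treat the events $\Ac=\{L_1\le k\}$ and $\Ac=\{L_1=k\}$ together. Given a positive integer $h$, let $\Dc_i=\{0,\ldots,h-1\}^i$ in the first case. In the second case let $\Dc_i$ consist of those vectors in this set that have a zero coordinate. Write $|d|$ for the sum of the coordinates of $d$, and for $d\in\{0,\ldots,h\}^m$ set
\[f(d)=\frac{\mu_n(k-d_1,\ldots,k-d_m)}{\mu_n(k,\ldots,k)}.\]

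\begin{lem}\label{le:decomp}
Suppose that $h\le k/2$, $N\ge\ell/2$, $N+h/2>\ell$, and $N+(m+1)h\le\nu-z'\sigma$ for some $z'\ge0$. Then
\[\frac{m!\,\P_n(\Ac)}{\mu_n(k,\ldots,k)}=(1+O(e^{-\delta z'^2}))\sum_{d\in\Dc_m}f(d)+O(\mathcal R),\]
where
\[\mathcal R=\sum_{i=0}^{m-1}(Cm\sigma)^{m-i}\sum_{d\in\Dc_i}f(d_1,\ldots,d_i,h,\ldots,h).\]
Moreover, with $\tau=(\ell/N)e^{t(N-\ell)}$,
\begin{equation}\label{eq:f}
\log f(d)=|d|\log\tau-\Big(\frac1N-t\Big)\frac{|d|^2}2+\frac\kappa{2\sigma^2}\sum_{j=1}^md_j^2+O\Big(t^2|d|^3+\frac{|d|}k+\frac m\omega\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $k'=k-h$. Its parameters satisfy $\ell'\le\ell+h/2$, $\nu'\ge\nu-h$, $\sigma'\asymp\sigma$ and $\omega'\asymp\omega$. Let $Y$ be the number of components with size in $(k',k]$. For every $i\le m$,
\begin{equation}\label{eq:Y}
\P_n(\Ac,\,Y=i)=\frac1{i!}\sum_{d\in\Dc_i}\mu_n(k-d_1,\ldots,k-d_i)\,\P_{n-ik+|d|}(L_1\le k').
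\end{equation}
When $i=m$, the last probability is $1-O(e^{-\delta z'^2})$ by Lemma \ref{le:gauss}, since $N+|d|\le\nu'-z'\sigma$. Also, by Markov's inequality,
\[\P_n(\Ac,\,Y\ge m)\le\frac1{m!}\sum_{d\in\Dc_m}\mu_n(k-d_1,\ldots,k-d_m).\]
These two bounds show that $\{Y\ge m\}$ contributes the main term.

When $i<m$, we have
\[n-ik+|d|-(m-i)k'=N+|d|+(m-i)h\in[N+h,N+mh]\subset(\ell',\nu'].\]
So Proposition \ref{prop:bound} applies with $k'$ and $m-i$ in place of $k$ and $m$. By \eqref{eq:mu}, it bounds the summand in \eqref{eq:Y} by
\[(C\sigma)^{m-i}\mu_n(k-d_1,\ldots,k-d_i,k',\ldots,k'),\]
where $\mu_n$ has $m$ arguments. Since $m!/i!\le m^{m-i}$, this gives the term $\mathcal R$.

For \eqref{eq:f}, Lemma \ref{le:w} and \eqref{eq:phi} give
\[\log\frac{w_{k-d_j}}{w_k}=d_j(\log\ell-t\ell)+\frac{\kappa d_j^2}{2\sigma^2}+O\Big(t^2d_j^3+\frac{d_j}k+\frac1\omega\Big),\]
and the definition of $u$ gives
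\[\log\frac{u(N+|d|)}{u(N)}=|d|(tN-\log N)-\Big(\frac1N-t\Big)\frac{|d|^2}2+O\Big(\frac{|d|}N+\frac{|d|^3}{N^2}\Big).\]
We add these and use $1/N\asymp t\lesssim1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
We have $1/\eps\le z\le k/(2\sigma)\lesssim\omega^{1/2}$, so taking $\eps$ small makes $z$ and $\omega$ large. The constants below do not depend on $\eps$.

Let $\theta=-\log\tau$. As a function of $N\in[\ell,\nu]$, this vanishes at both endpoints and has second derivative $-1/N^2$. Therefore
\[\theta\asymp t^2(N-\ell)(\nu-N)\asymp z/\sigma,\qquad\text{and}\qquad\theta\lesssim1.\]
Take $h=\lceil8\theta^{-1}\log z\rceil$. Then $(m+1)h\lesssim\sigma\log z$, so Lemma \ref{le:decomp} applies with $z'=z/2$.

Write $X=\theta|d|$ and $f(d)=e^{-X+E(d)}$. In \eqref{eq:f} we have $|1/N-t|\lesssim\sigma^{-2}$, $t^2|d|\le t^2k\lesssim\sigma^{-2}$ and $|d|/k\lesssim|d|^2/\sigma^2+1/\omega$. Since $X\lesssim m\log z$ on $\{0,\ldots,h\}^m$, it follows that on this set
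\begin{equation}\label{eq:E}
|E(d)|\le\frac{C(X^2+m)}{z^2}\le\xi X+1,\qquad\text{where }\xi=\frac{C'm\log z}{z^2}.
\end{equation}
For small $\eps$ we have $\xi\le1/8$ and $(1-\xi)^{-m}\le e^{2m\xi}\le z$.

Let $\Dc_i^\infty$ be defined as $\Dc_i$ but with $h=\infty$, and let $\Gamma_i(\theta)=\sum_{d\in\Dc_i^\infty}e^{-\theta|d|}$. According to the choice of $\Ac$, this equals $(1-\tau)^{-i}$ or $(1-\tau^i)(1-\tau)^{-i}$. In either case, for $0<s\le1$ and $i\le m$,
\begin{equation}\label{eq:Gamma}
\Gamma_i(s\theta)\le s^{-i}\Gamma_i(\theta)\qquad\text{and}\qquad\Gamma_i(\theta)\le\theta^{m-i}\Gamma_m(\theta).
\end{equation}
By \eqref{eq:E} and \eqref{eq:Gamma}, and since $m\sigma\theta\lesssim z^2$,
\[\mathcal R\lesssim\sum_{i<m}(Cm\sigma z^{-7})^{m-i}\,\Gamma_i((1-\xi)\theta)\le z\,\Gamma_m(\theta)\sum_{i<m}(Cm\sigma\theta z^{-7})^{m-i}\lesssim z^{-4}\Gamma_m(\theta).\]

For the main term, choose $d\in\Dc_m^\infty$ at random with probabilities $e^{-\theta|d|}/\Gamma_m(\theta)$. Then
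\[\sum_{d\in\Dc_m}f(d)=\Gamma_m(\theta)\,\E[e^{E(d)};\,d\in\Dc_m].\]
Subtracting $h$ from a given coordinate, when that coordinate is at least $h$, is an injection into $\Dc_m^\infty$. Hence $\P(d\notin\Dc_m)\le me^{-\theta h}\le z^{-7}$.

Now take $d\in\Dc_m$. By \eqref{eq:E}, $|e^{E(d)}-1|$ is $O(m^2/z^2)$ when $X\le8m$, and $O(z^{-2}e^{X/4})$ when $X>8m$. By \eqref{eq:Gamma} with $s=1/2$,
\[\E[e^{X/4};\,X>8m]\le e^{-2m}\E[e^{X/2}]\le e^{-2m}2^m\le1.\]
Thus $\sum_{d\in\Dc_m}f(d)=\Gamma_m(\theta)(1+O(m^2/z^2))$. Finally $\mu_n(k,\ldots,k)=\Pi_m(1+O(m/z^2))$ by \eqref{eq:mubin}, and both formulae follow from Lemma \ref{le:decomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
As $\omega\to\infty$ we have $\sigma\to\infty$ and $\sigma/k\to0$. Fix $K>2M$ and take $h=\lceil K\sigma\rceil$. Then Lemma \ref{le:decomp} eventually applies with $z'=k/(2\sigma)\to\infty$. Since $N=\ell+y\sigma$ and $\sigma^2/\ell^2\asymp1/k$,
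\[\log\tau=-\frac y\sigma+O\Big(\frac1k\Big)\qquad\text{and}\qquad\frac1N-t=\frac{1+O(\sigma/k)}{\sigma^2}.\]
Hence \eqref{eq:f} gives $f(d)=e^{-Q(d/\sigma)+o(1)}$ uniformly on $\{0,\ldots,h\}^m$, where
\[Q(v)=y|v|+\frac{|v|^2}2-\frac\kappa2\sum_jv_j^2\ge\frac{|v|^2}4-M|v|.\]

If $\Ac=\{L_1\le k\}$ then $\sum_{d\in\Dc_m}f(d)$ is a Riemann sum, asymptotic to $\sigma^m\int_{[0,K]^m}e^{-Q(v)}dv$. If $\Ac=\{L_1=k\}$ then vectors with two or more zero coordinates are negligible, and the sum is asymptotic to $m\sigma^{m-1}\int_{[0,K]^{m-1}}e^{-Q(v,0)}dv$.

Every vector appearing in $\mathcal R$ has a coordinate equal to $h$, so $f\lesssim e^{MK-K^2/4}$ there once $\omega$ is large. Also $\Dc_i$ has at most $h^i$ elements in the first case and $ih^{i-1}$ in the second. So $\mathcal R$ is $O(K^me^{MK-K^2/4})$ times $\sigma^m$ or $\sigma^{m-1}$ respectively. As $K\to\infty$, the two integrals converge uniformly to $\Psi_m(y)$ and $\Psi_{m-1}(y)$, which are bounded away from $0$. Letting $\omega\to\infty$ and then $K\to\infty$, and using \eqref{eq:mubin}, completes the proof.
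\end{proof}

\end{document}
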